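\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem*{main}{Main Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of the Recursion for the Weyl Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kim's recursive description of the Weyl spectrum, the closure of the set of spectral radii in the Coxeter groups $W_n$ of type $E_n$. The proof uses no birational geometry. Its main step shows that an element with spectral radius $\lambda>1$ has a conjugate of Weyl degree at most $3600\lambda$. As a consequence, every number $\mu$ in the spectrum appears within the first $3600\mu$ steps of the recursion.
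\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $\tau>1$ be a real algebraic integer whose other conjugates lie in the closed unit disk. It is a Salem number if some conjugate lies on the unit circle, and a Pisot number otherwise. Diller and Favre \cite{DF} proved that every dynamical degree greater than $1$ of a birational map of $\mathbf{P}^2(\mathbb{C})$ is of one of these two kinds.

\vspace{1ex}
These dynamical degrees are closely tied to the Coxeter groups $W_n$ of the diagrams $E_n$. Write $W_\infty=\bigcup_n W_n$, and let $\lambda(\omega)$ be the spectral radius of $\omega\in W_\infty$. The \textit{Weyl spectrum} is
\[ \Lambda_W=\overline{\{\lambda(\omega):\omega\in W_\infty\}}. \]
Following work of McMullen \cite{McM}, Uehara \cite{Ue} showed that each $\lambda(\omega)$ is the dynamical degree of a rational surface automorphism. Blanc and Cantat \cite{BC} showed that the dynamical degrees of the complex plane form a closed, well-ordered set, and Bot \cite{Bot} found its order type. Kim \cite{Kim} then described $\Lambda_W$ in terms of the Weyl degree $\deg(\omega)$, which is recalled in Section \ref{SS:deg}. The purpose of this article is to give a simpler proof of that result.

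\begin{main}[Kim]
The Weyl spectrum is generated by a recursion on the Weyl degree.
\end{main}

To state this precisely, let $\N=\{1,2,\dots\}$, and let $M$ be a matrix with rows and columns indexed by $0,\dots,k$. For $\bar n\in\N^k$, put
\begin{equation}\label{E:chi}
\chi_{M,\bar n}(t)=\det\big(\diag(t,t^{n_1},\dots,t^{n_k})-M\big),
\end{equation}
and let $\rho$ denote the largest real root of a polynomial. For $I\subset\{1,\dots,k\}$, let $M_I$ be the principal submatrix on the indices $\{0\}\cup I$.

\begin{thma}
Let $\MM_d$ be the finite sets of matrices given by the recursion \eqref{E:rec}. Let $\MM'_d$ consist of the proper submatrices $M_I$ of the matrices $M\in\MM_d$, and put
\[ \Lambda_d=\{\rho(\chi_{M,\bar n}): M\in\MM_d\cup\MM'_d\text{ of size }k+1,\ \bar n\in\N^k\}. \]
Then
\[ \Lambda_W=\bigcup_{d\ge2}\Lambda_d. \]
Moreover, each $\mu\in\Lambda_W$ belongs to $\Lambda_d$ for some $d\le 3600\mu$.
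\end{thma}

The equality is \cite[Theorem A]{Kim}, and the bound on $d$ is an addition. The proof has two parts. First, $\Lambda_d$ is the closure of the set of spectral radii in degree $d$. This follows from \eqref{E:chi} once the exponents $n_i$ are allowed to be infinite. Second, a convergent sequence of spectral radii can be realized in bounded degree. This is the real difficulty, and it is settled by the following estimate.

\begin{thmb}
Every $\omega\in W_\infty$ with $\lambda(\omega)>1$ is conjugate in $W_\infty$ to an element of Weyl degree at most $3600\,\lambda(\omega)$.
\end{thmb}

\begin{rem}
The argument in \cite{Kim} identifies $\Lambda_W$ with the set of dynamical degrees, and so depends on the realization and closedness theorems quoted above. It then studies limits, for one matrix $M$ at a time, through a monotonicity statement and the Salem/Pisot dichotomy. Sequences of unbounded degree are not discussed there. The known tool for controlling degrees is \cite[Theorem C]{BC}, which also underlies the closedness theorem: a plane birational map with dynamical degree $\lambda>1$ has a conjugate of degree at most $e^{18}\lambda^{345}$, and at most $4700\lambda^5$ if $\lambda\ge10^6$.

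None of these results is used here. We need only the classification of isometries of hyperbolic space, the Perron--Frobenius theorem for cones, and Hurwitz's theorem on zeros of holomorphic functions. Theorem B concerns $W_\infty$, and we make no claim about conjugacy in the Cremona group.
\end{rem}

\begin{rem}
Several ingredients come from earlier work. The recursion and its derivation from Noether's inequality are Kim's. Orbit data appear in \cite{Di,Ue,Kim}, and Bot \cite{Bot} let orbit lengths tend to infinity for Jonqui\`eres matrices. The idea of conjugating an element to bring its axis near the class of a line is due to Blanc and Cantat. The expansion \eqref{E:expand} is classical; see Harbourne \cite{Ha}. The two cusps that appear below, corresponding to pencils of lines and of cubics, also appear in Lonjou's Vorono\"i tessellation for the Cremona group \cite{Lo}. The use of disjoint horoballs is the usual thick--thin argument. The simplification comes from combining that argument with the inequality of Lemma \ref{L:reduced}, which is uniform in $n$.
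\end{rem}

Section \ref{S:coxeter} sets up the Coxeter group, the recursion and the formula for spectral radii. Theorem B is proved in Section \ref{S:degree}, and Theorem A in Section \ref{S:spectrum}.

\section{Coxeter Group}\label{S:coxeter}

Let $e_0,e_1,e_2,\dots$ be an orthogonal basis with $e_0^2=1$ and $e_i^2=-1$ for $i\ge1$. Denote by $\Z^{1,n}\subset\R^{1,n}$ the integral and real spans of $e_0,\dots,e_n$. We always write a vector as a finite sum
\[ x=ae_0-\sum_{i\ge1}b_ie_i,\qquad a=x\cdot e_0,\quad b_i=x\cdot e_i, \]
and we put $\nu(x)=3a-\sum b_i$. For distinct $i,j,l\ge1$, let $\kappa_{i,j,l}$ be the reflection $x\mapsto x+(x\cdot\alpha)\alpha$ with $\alpha=e_0-e_i-e_j-e_l$. Thus
\begin{equation}\label{E:kappa}
\kappa_{i,j,l}(x)\cdot e_0=2a-b_i-b_j-b_l.
\end{equation}
The group $W_n$ is generated by $\kappa_{1,2,3}$ and the permutations of $e_1,\dots,e_n$. It acts on $\R^{1,n}$ and fixes $e_j$ for $j>n$. It preserves the inner product, the lattice, the linear form $\nu$, and the hyperbolic space
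\[ \HH^n=\{x\in\R^{1,n}:x^2=1,\ x\cdot e_0>0\},\qquad \cosh\dist(x,y)=x\cdot y. \]
Let $\Sigma\subset W_\infty$ be the group of finitely supported permutations of $e_1,e_2,\dots$.

\subsection{Weyl degree}\label{SS:deg}
The \textit{Weyl degree} of $\omega$ is $\deg(\omega)=\omega e_0\cdot e_0\in\N$. We write $\Omega_d$ for the set of elements of degree $d$, and $\lambda(\Omega_d)$ for the set of their spectral radii. The next lemma is classical, and we include a proof.

\begin{lem}\label{L:positive}
Let $\omega\in W_\infty$ and $p\ge1$. Then $\omega e_p\cdot e_0\ge0$, with equality only if $\omega e_p$ is a basis vector. In particular, $\omega e_0\cdot e_p\ge0$ and $\Omega_1=\Sigma$.
\end{lem}

\begin{proof}
The integral vector $x=\omega e_p$ satisfies $\sum b_i^2=a^2+1$ and $\nu(x)=1$. If $a=0$, these equations force $x$ to be a basis vector.

It remains to check that the generators preserve the condition $a\ge0$. Permutations do not change $a$. If $a=0$, then \eqref{E:kappa} equals $0$ or $1$. If $a\ge1$, then $b_i+b_j+b_l\le\sqrt{3(a^2+1)}<2a+1$, so the integer \eqref{E:kappa} is nonnegative.

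Finally, $\omega e_0\cdot e_p=e_0\cdot\omega^{-1}e_p\ge0$. An element of degree $1$ fixes $e_0$, and so permutes the other basis vectors.
\end{proof}

\subsection{Reduced vectors}
Call a real vector $x$ \textit{reduced} if
\[ b_1\ge b_2\ge\cdots\ge0,\qquad a\ge b_1+b_2+b_3,\qquad \nu(x)\ge0. \]
Put
\[ u_0=e_0,\quad u_1=e_0-e_1,\quad u_2=2e_0-e_1-e_2,\quad u_j=3e_0-e_1-\cdots-e_j\ \ (j\ge3). \]
The vectors $u_1$ and $u_9$ are isotropic. Set $c_0=a-b_1-b_2-b_3$ and $c_j=b_j-b_{j+1}$ for $j\ge1$. Comparing coefficients gives
\begin{equation}\label{E:expand}
x=\sum_{j\ge0}c_ju_j,\qquad\text{and hence}\qquad x^2=\sum_{j\ge0}c_j\,(x\cdot u_j).
\end{equation}
If $x$ is reduced, then every $c_j$ is nonnegative, and
\begin{equation}\label{E:order}
x\cdot u_2\ge x\cdot u_0=a\ge x\cdot u_1\ge0,\qquad x\cdot u_3\ge x\cdot u_4\ge\cdots\ge\nu(x)\ge0.
\end{equation}

\begin{lem}\label{L:reduced}
If $x$ is reduced, then $a\,\min(x\cdot u_1,\,x\cdot u_9)\le30\,x^2$.
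\end{lem}

\begin{proof}
Let $m$ be the minimum. By \eqref{E:order}, we have $x\cdot u_j\ge m\ge0$ for $j\le9$ and $x\cdot u_j\ge0$ for $j>9$. So \eqref{E:expand} gives
\[ x^2\ge m(c_0+\cdots+c_9)=m(a-b_2-b_3-b_{10}). \]
Now $b_2+b_3\le\frac23(b_1+b_2+b_3)\le\frac23a$ and $10b_{10}\le\sum b_i\le3a$. Therefore $a-b_2-b_3-b_{10}\ge a/30$.
\end{proof}

The same expansion yields Noether's inequality.

\begin{lem}\label{L:noether}
If $\deg(\omega)\ge2$, then $\deg(\omega\kappa_{i,j,l})<\deg(\omega)$ for some $i,j,l$.
\end{lem}

\begin{proof}
The vector $x=\omega^{-1}e_0$ has $x^2=1$, $\nu(x)=3$, $a=\deg(\omega)$ and all $b_i\ge0$. The degree of $\omega\kappa_{i,j,l}$ is the number \eqref{E:kappa}. If the lemma fails, then $x$ is reduced after a permutation of the indices. The $c_j$ are then nonnegative integers, and $x\cdot u_j\ge2$ for $j\ne1$ by \eqref{E:order}. Since $x^2=1$, \eqref{E:expand} forces $x=c_1u_1$. This is impossible because $u_1^2=0$.
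\end{proof}

\subsection{Matrix representations}
We regard a matrix $M$ of size $k+1$ as a linear map of $\R^{1,k}$, extended by $Me_j=e_j$ for $j>k$. Put $d_j=Me_j\cdot e_0$. Thus $d_0,\dots,d_k$ is the top row of $M$, and $d_j=0$ for $j>k$.

Call a triple $\{i,j,l\}$ \textit{admissible} for $M$ if $\{1,\dots,k\}\cup\{i,j,l\}=\{1,\dots,k'\}$ for some $k'$. In that case, $M\kappa_{i,j,l}$ is a matrix of size $k'+1$. For a set $\MM$ of matrices, let $h_s(\MM)$ consist of all matrices
\[ \sigma M\kappa_{i,j,l}\,\tau, \]
where $M\in\MM$, the triple is admissible with $d_i+d_j+d_l=s$, and $\sigma,\tau$ are permutations of $e_1,\dots,e_{k'}$. Define
\begin{equation}\label{E:rec}
\MM_1=\{[1]\},\qquad \MM_d=\bigcup_{1\le p\le d/2}h_{d-2p}(\MM_{d-p})\quad(d\ge2).
\end{equation}
Each $\MM_d$ is finite. This is the recursion of \cite[Theorem 5.6]{Kim}, where the permutations $\sigma,\tau$ are left implicit (see \cite[Lemma 5.2]{Kim}).

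\begin{prop}\label{P:rec}
For every $d\ge1$, we have $\Omega_d=\Sigma\,\MM_d\,\Sigma$.
\end{prop}

\begin{proof}
We use induction on $d$. The case $d=1$ is in Lemma \ref{L:positive}. If $M\in\Omega_{d-p}$ and $s=d_i+d_j+d_l$, then
\begin{equation}\label{E:newdeg}
\deg(M\kappa_{i,j,l})=2(d-p)-s.
\end{equation}
This gives $\MM_d\subset\Omega_d$, and so $\Sigma\MM_d\Sigma\subset\Omega_d$.

Conversely, let $\omega\in\Omega_d$. By Lemma \ref{L:noether} and induction, there are a reflection $\kappa$ as in that lemma and $p\ge1$ such that $\omega\kappa=\sigma M\tau$, with $M\in\MM_{d-p}$ and $\sigma,\tau\in\Sigma$. Hence $\omega=\sigma M\kappa_{i,j,l}\tau$, where $\kappa_{i,j,l}=\tau\kappa\tau^{-1}$. Let $k+1$ be the size of $M$. Permutations of the indices greater than $k$ commute with $M$, so after changing $\sigma$ and $\tau$ we may assume that the triple is admissible. By \eqref{E:newdeg}, $s=d-2p$. By Lemma \ref{L:positive}, $s\ge0$, so $p\le d/2$. Thus $M\kappa_{i,j,l}\in\MM_d$.
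\end{proof}

\subsection{Formulas for spectral radii}
Let $M$ be any matrix of size $k+1$, let $\bar n\in\N^k$, and put $N=\sum n_i$. Label $e_1,\dots,e_N$ as $e_{i,j}$, where $1\le i\le k$ and $1\le j\le n_i$, with $e_{i,1}=e_i$. Define a linear map $T_{M,\bar n}$ of $\R^{1,N}$ by
\begin{equation}\label{E:T}
e_0\mapsto Me_0,\qquad e_{i,1}\mapsto e_{i,2}\mapsto\cdots\mapsto e_{i,n_i}\mapsto Me_i.
\end{equation}
This is the product of $M$ with $k$ disjoint cycles. In particular, $T_{M,\bar n}\in\Omega_d$ whenever $M\in\MM_d$.

\begin{lem}\label{L:orbit}
Each $\omega\in\Omega_d$ is conjugate under $\Sigma$ to the direct sum of a permutation and a map $T_{M,\bar n}$ with $M\in\MM_d$.
\end{lem}

\begin{proof}
By Proposition \ref{P:rec}, we may assume $\omega=M\sigma$, where $M\in\MM_d$ has size $k+1$ and $\sigma\in\Sigma$. For $1\le i\le k$, let $n_i\ge1$ be the first time at which the $\sigma$-orbit of $e_i$ returns to $\{e_1,\dots,e_k\}$. The first return map $\pi:e_i\mapsto\sigma^{n_i}e_i$ is a permutation of this set, so $M\pi\in\MM_d$. The basis vectors $e_{i,j}=\sigma^{j-1}e_i$, $1\le j\le n_i$, are distinct. On these vectors and on $e_0$, the map $\omega$ is given by \eqref{E:T} with $M\pi$ in place of $M$. It permutes the remaining basis vectors.
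\end{proof}

\begin{lem}\label{L:root}
Let $M\in\MM_d\cup\MM'_d$. Then $\rho(\chi_{M,\bar n})$ is the spectral radius of $T_{M,\bar n}$. It is also the largest modulus of a root of $\chi_{M,\bar n}$, and it is at least $1$.
\end{lem}

\begin{proof}
Write $T=T_{M,\bar n}$. For $y=y_0e_0+\sum y_{i,j}e_{i,j}$, put $\hat y=(y_0,y_{1,n_1},\dots,y_{k,n_k})$. By \eqref{E:T}, the equation $Ty=ty$ is equivalent to
\[ y_{i,j}=t^{n_i-j}y_{i,n_i}\ \text{ for all }i,j,\qquad M\hat y=\diag(t,t^{n_1},\dots,t^{n_k})\,\hat y. \]
So the eigenvalues of $T$ are the roots of $\chi_{M,\bar n}$.

If $M\in\MM_d$, then $T\in W_\infty$. If $M\in\MM'_d$, then $T$ is obtained from an element of $W_\infty$ of the form \eqref{E:T} by deleting the rows and columns of some of the cycles. Deleting coordinates $b_i$ of a vector $x$ preserves $a$ and does not decrease $x^2$. So in both cases $(Tx)^2\ge x^2$, and $T$ maps the cone $\{x^2\ge0,\ x\cdot e_0\ge0\}$ into itself.

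By the Perron--Frobenius theorem for cones \cite{Bi}, the spectral radius of a linear map is an eigenvalue if the map preserves a closed convex cone that has interior and contains no line. This applies to $T$. Finally, $(T^me_0)^2\ge1$ for all $m$, so the spectral radius is at least $1$.
\end{proof}

Lemmas \ref{L:orbit} and \ref{L:root} give
\begin{equation}\label{E:finite}
\lambda(\Omega_d)=\{\rho(\chi_{M,\bar n}):M\in\MM_d\text{ of size }k+1,\ \bar n\in\N^k\}.
\end{equation}

\begin{rem}
Our definitions agree with those of \cite{Kim}. Expanding \eqref{E:chi} in the entries $t^{n_i}$ gives the formula used there,
\[ \chi_{M,\bar n}(t)=\sum_{I\subset\{1,\dots,k\}}(-1)^{|I|-1}\,t^{\sum_{i\notin I}n_i}\det M_{t,I}, \]
where $M_{t,I}$ is $M_I$ with $t$ subtracted from its top left entry. Also, every matrix in $\MM_d$ has a positive top row. Indeed, in \eqref{E:rec} the three new entries have the form $(d-p)-d_j-d_l\ge(d-p)-s=p$. Hence $(M,\bar n)$ is the orbit data of $T_{M,\bar n}$ in the sense of \cite{Kim}. By Lemma \ref{L:orbit}, $\MM_d$ is exactly the set of orbit permutations of the elements of $\Omega_d$.
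\end{rem}

\section{Weyl Degree vs. Spectral Radius}\label{S:degree}

Fix $n\ge10$ and $\omega\in W_n$ with $\lambda=\lambda(\omega)>1$. By the classification of isometries of $\HH^n$ (see \cite{Ra}), there are isotropic vectors $v_\pm$ with $v_\pm\cdot e_0>0$ and $\omega v_\pm=\lambda^{\pm1}v_\pm$. Normalize them so that $2v_+\cdot v_-=1$. The \textit{axis} of $\omega$ is the geodesic
\[ x_s=sv_++s^{-1}v_-,\qquad s>0, \]
and $\omega$ moves each of its points a distance $\log\lambda$.

\begin{lem}\label{L:axis}
Every point $x$ of the axis has $\nu(x)=0$ and $b_i\ge0$ for all $i$.
\end{lem}

\begin{proof}
The orthogonal complement of $\{v_+,v_-\}$ is invariant and negative definite, so the powers of $\omega$ are bounded on it. Hence
\[ \lambda^{-m}\omega^{\pm m}e_0\longrightarrow2(e_0\cdot v_\mp)\,v_\pm\qquad\text{as }m\to\infty. \]
Since $\nu(\omega^{\pm m}e_0)=3$, we get $\nu(v_\pm)=0$. By Lemma \ref{L:positive}, we get $v_\pm\cdot e_i\ge0$.
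\end{proof}

Let $\mathcal F$ be the set of primitive vectors $f\in\Z^{1,n}$ with $f^2=0$ and $f\cdot e_0>0$. It is invariant under $W_n$, and it contains $u_1$ and $u_9$.

\begin{lem}\label{L:thick}
Some point $x$ of the axis satisfies $x\cdot f\ge1/\sqrt2$ for all $f\in\mathcal F$.
\end{lem}

\begin{proof}
Distinct $f,f'\in\mathcal F$ are not proportional, so $f\cdot f'$ is a positive integer. Let $x\in\HH^n$. Then $x\cdot f>0$, and the component of $f$ in the negative definite space $x^\perp$ has length $x\cdot f$. The same holds for $f'$, so the Cauchy--Schwarz inequality gives
\[ 1\le f\cdot f'\le2(x\cdot f)(x\cdot f'). \]
Thus the open horoballs $B_f=\{x\in\HH^n:x\cdot f<1/\sqrt2\}$ are pairwise disjoint.

No single $B_f$ contains the axis, because the positive function $x_s\cdot f=s(v_+\cdot f)+s^{-1}(v_-\cdot f)$ is unbounded. Since the axis is connected, the $B_f$ do not cover it.
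\end{proof}

\begin{proof}[Proof of Theorem B]
Take $x$ as in Lemma \ref{L:thick}, and choose $g\in W_n$ to minimize $gx\cdot e_0=\cosh\dist(x,g^{-1}e_0)$. The minimum exists because a ball in $\HH^n$ contains only finitely many lattice points. Composing $g$ with a permutation, we may assume that the coordinates $b_i$ of $gx$ are in nonincreasing order.

Replace $\omega$ by $g\omega g^{-1}$ and $x$ by $gx$. Then $x$ lies on the axis of $\omega$ and still satisfies the conclusion of Lemma \ref{L:thick}. By minimality, $\kappa_{1,2,3}(x)\cdot e_0\ge a$, which says that $a\ge b_1+b_2+b_3$. Together with Lemma \ref{L:axis}, this shows that $x$ is reduced. Since $x^2=1$ and $u_1,u_9\in\mathcal F$, Lemma \ref{L:reduced} gives
\[ a\le30\sqrt2. \]
Put $r=\dist(e_0,x)$, so that $\cosh r=a$. The triangle inequality through $x$ and $\omega x$ gives $\dist(e_0,\omega e_0)\le2r+\log\lambda$. Therefore
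\[ \deg(\omega)\le\cosh(2r+\log\lambda)\le\lambda\cosh2r\le2a^2\lambda\le3600\lambda.\qedhere \]
\end{proof}

\begin{rem}
The linear growth in Theorem B cannot be improved. Every point of $\HH^n$ is moved a distance at least $\log\lambda$, so every conjugate of $\omega$ has degree at least $\cosh\log\lambda>\lambda/2$. We have not tried to optimize the constant.
\end{rem}

\section{Limit Points in the Weyl Spectrum}\label{S:spectrum}

We first find the limit points that arise in a fixed degree.

\begin{prop}\label{P:closure}
For every $d\ge2$, we have $\Lambda_d=\overline{\lambda(\Omega_d)}$.
\end{prop}

\begin{proof}
Fix $M\in\MM_d$ of size $k+1$, and let $\widehat\N=\N\cup\{\infty\}$ be the one-point compactification of $\N$. For $\bar n\in\widehat\N^k$, put
\[ I=\{i:n_i<\infty\},\qquad \bar n_I=(n_i)_{i\in I},\qquad r_M(\bar n)=\rho(\chi_{M_I,\bar n_I}). \]
We claim that $r_M$ is continuous. On the open unit disk, set $z^\infty=0$ and
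\[ F_{\bar n}(z)=\det\big(\mathrm{Id}-\diag(z,z^{n_1},\dots,z^{n_k})\,M\big). \]
The rows with $n_i=\infty$ are rows of the identity matrix. So $F_{\bar n}(0)=1$, and for $z\ne0$,
\[ F_{\bar n}(z)=z^{1+\sum_{i\in I}n_i}\,\chi_{M_I,\bar n_I}(1/z). \]
By Lemma \ref{L:root}, $1/r_M(\bar n)$ is the largest $R\le1$ such that $F_{\bar n}$ has no zero in $|z|<R$.

If $\bar n^{(m)}\to\bar n$, then $F_{\bar n^{(m)}}\to F_{\bar n}$ uniformly on compact subsets of the disk. A closed disk free of zeros of $F_{\bar n}$ is therefore free of zeros of $F_{\bar n^{(m)}}$ for large $m$. Conversely, by Hurwitz's theorem, every zero of $F_{\bar n}$ is a limit of zeros of the $F_{\bar n^{(m)}}$. This proves the claim.

Since $\N^k$ is dense in the compact space $\widehat\N^k$, it follows that
\[ r_M(\widehat\N^k)=\overline{r_M(\N^k)}. \]
Take the union over the finite set $\MM_d$. The left side becomes $\Lambda_d$ by definition, and the right side becomes $\overline{\lambda(\Omega_d)}$ by \eqref{E:finite}.
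\end{proof}

\begin{proof}[Proof of Theorem A and the Main Theorem]
By Proposition \ref{P:closure}, each $\Lambda_d$ is contained in $\Lambda_W$.

Conversely, let $\mu\in\Lambda_W$, and write $\mu=\lim\lambda(\omega_m)$. We may assume that
\[ 2\le\deg(\omega_m)\le3600\,\lambda(\omega_m). \]
Indeed, if $\lambda(\omega_m)>1$, we replace $\omega_m$ by the conjugate given by Theorem B, which does not lie in $\Omega_1=\Sigma$. If $\lambda(\omega_m)=1$, we replace it by $\kappa_{1,2,3}$. The degrees are now bounded, so along a subsequence they equal a constant $d$ with $2\le d\le3600\mu$. Hence $\mu\in\overline{\lambda(\Omega_d)}=\Lambda_d$.

This proves Theorem A. Since $\Lambda_d$ is given explicitly by $\MM_d$, and $\MM_d$ is obtained from the sets of lower degree by \eqref{E:rec}, the Main Theorem follows.
\end{proof}

\end{document}
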